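\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\BL}{BL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\bB{\mathbf B}\def\bS{\mathbf S}\def\bT{\mathbf T}\def\bR{\mathbf R}
\def\bA{\mathbf A}\def\bF{\mathbf F}\def\bp{\mathbf p}\def\bff{\mathbf f}
\def\bk{\mathbf k}\def\br{\mathbf r}\def\eps{\varepsilon}\def\one{\mathbf 1}
\def\BLBp{\BL(\bB,\bp)}
\newcommand{\blbp}[1]{\BL(\bB,\bp;#1)}

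\title{The Gaussian threshold for Brascamp--Lieb inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every Euclidean Brascamp--Lieb inequality with finite constant and exponents in $(1,\infty)$, we determine the exact fraction $\theta$ of the optimal constant above which every input must have a Gaussian component. This gives a sharpened inequality with optimal coefficient $1-\theta$. The number $\theta$ is arithmetic, and vanishes unless some simple factor of the datum is algebraic.
\end{abstract}
\maketitle

\section{Introduction}
Let $B_j:\R^d\to\R^{d_j}$ be nonzero linear surjections and let $1<p_j<\infty$, for $1\le j\le m$. The Brascamp--Lieb inequality states that
\begin{equation}\label{BL}
\blbp{\bff}:=\frac{\big|\int_{\R^d}\prod_j f_j(B_jx)\,dx\big|}{\prod_j\|f_j\|_{p_j}}\le\BLBp
\end{equation}
for all tuples $\bff$ of nonzero functions $f_j\in L^{p_j}(\R^{d_j})$, where $\BLBp$ is the best constant. By \cite{BCCT}, this constant is finite exactly when
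\begin{equation}\label{finite}
d=\sum_jp_j^{-1}d_j\quad\text{and}\quad\dim U\le\sum_jp_j^{-1}\dim B_jU\ \text{ for all subspaces }U.
\end{equation}
A subspace giving equality is \emph{critical}, and the datum is \emph{simple} if no nonzero proper subspace is critical. Lieb \cite{L} showed that Gaussians suffice to compute $\BLBp$.

A \emph{complex Gaussian} is a function $ce^{-Q(x)+v\cdot x}$ with $Q$ a positive definite real quadratic form and with $c\ne0$ and $v$ complex. Let $D_p(f)\in[0,1]$ be the $L^p$ distance from $f/\|f\|_p$ to the complex Gaussians. Bennett and Christ \cite[Theorem 1.2]{BC} proved that if $\BLBp<\infty$ and all $p_j<2$, then
\begin{equation}\label{BCineq}
\blbp{\bff}\le\BLBp\prod_j\big[1-c_jD_{p_j}(f_j)^2\big]
\end{equation}
for some $c_j=c(p_j,d_j)>0$. For nonnegative inputs, Ammari \cite{A} obtained sharp stability for all extremizable data. Ammari and Figalli \cite{AF} then showed that a datum is Gaussian-stable, meaning that its nonnegative near-extremizers are nearly Gaussian, if and only if no two nested critical subspaces differ in dimension by one. They too obtained the optimal rate.

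The constants in these results are unspecified, and \eqref{BCineq} tells us something about a given $f_j$ only when $\bff$ attains more than the fraction $1-c_j$ of the optimal constant. Our purpose is to find the exact fraction down to which Gaussian structure persists. It is governed by critical \emph{subgroups}.

Suppose that $\BLBp<\infty$, and take a maximal chain $0=V^0\subsetneq\dots\subsetneq V^\ell=\R^d$ of critical subspaces. The induced maps $V^i/V^{i-1}\to B_jV^i/B_jV^{i-1}$ form simple data $\bS^i$, the \emph{simple factors} of $\bB$. Let $\bS=(S_j)$ be their direct sum. Thus $\bS=\bB$ if $\bB$ is simple.

\begin{definition}[Gaussian threshold]
A finitely generated subgroup $\Gamma$ of the domain of $\bS$, not necessarily discrete, is \emph{critical} if
\[\rank\Gamma=\sum_jp_j^{-1}\rank S_j\Gamma.\]
In $\Z$-bases the maps $S_j:\Gamma\to S_j\Gamma$ are integer matrices. Let $\BL(\Gamma)$ be the Euclidean Brascamp--Lieb constant of these matrices with exponents $\bp$, and put $\BL(0)=1$. Define
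\[\theta=\theta(\bB,\bp)=\sup\{\BL(\Gamma):\Gamma\ne0\text{ critical}\},\qquad\sup\emptyset=0.\]
\end{definition}
We shall see that $0\le\theta\le1$ and that $\theta$ does not depend on the chain.

\begin{notation}
For $0\ne f\in L^p$, the part of $f$ that can be placed under $M$ Gaussians is measured by
\[\gamma_M(f)=\sup\big\|\min\big(|f|/\|f\|_p,\ g_1+\dots+g_M\big)\big\|_p\in[0,1],\]
where the $g_i$ range over positive Gaussians with $\|g_i\|_p=1$. For $f_j$ the exponent is always $p_j$.
\end{notation}

\begin{theorem}[A sharpened inequality with optimal coefficient]\label{main}
Suppose that $\BLBp<\infty$. For every $\eps>0$ there is $M=M(\bB,\bp,\eps)$ such that
\begin{equation}\label{mainineq}
\blbp{\bff}\le\BLBp\Big[\theta+(1-\theta)\prod_{j=1}^m\gamma_M(f_j)+\eps\Big]
\end{equation}
for all complex-valued $\bff$. No smaller number can replace $\theta$: there are an index $j$ and nonnegative tuples $\bff^\nu$ such that $\blbp{\bff^\nu}\to\theta\BLBp$ and $\gamma_M(f_j^\nu)\to0$ for every $M$.
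\end{theorem}

\begin{corollary}\label{cor}
Suppose that $\BLBp<\infty$. For every $\eps>0$ there is $c>0$ such that, for nonnegative $\bff$,
\[\blbp{\bff}\ge(\theta+\eps)\BLBp\quad\Longrightarrow\quad D_{p_j}(f_j)\le1-c\ \text{ for every }j.\]
This is false for any smaller value of $\theta$.
\end{corollary}

Write $\bA_p=(p^{1/p}/p'^{1/p'})^{1/2}$. In Section~\ref{examples} we verify the following.
\begin{itemize}
\item $\theta<1$ exactly when the datum is Gaussian-stable.
\item For Young's convolution inequality in any dimension, $\theta=\bA_{p_1}\bA_{p_2}\bA_{p_3}$.
\item $\theta>0$ exactly when some simple factor has algebraic entries in suitable bases. For all other data, \emph{any} positive fraction of the optimal constant forces Gaussian components.
\item For $\iint f_1(x)f_2(y)f_3(x+y)f_4(x+\lambda y)\,dx\,dy$ with all $p_j=2$ and $\lambda\ne0,1$, we have $\theta=\max(|a|,|b|,|a-b|)^{-1/2}$ if $\lambda=a/b$ in lowest terms, and $\theta=0$ if $\lambda$ is transcendental.
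\end{itemize}

Under the hypotheses of \eqref{BCineq} the same threshold controls the phases, and it has an explicit bound that involves neither the maps nor the dimensions.

\begin{theorem}[Complex inputs below $L^2$]\label{complex}
If $\BLBp<\infty$ and $1<p_j<2$ for all $j$, then
\begin{equation}\label{universal}
\theta\le\max\Big\{\prod_{j\in J}\bA_{p_j}:\ J\subset\{1,\dots,m\},\ \sum_{j\in J}\frac1{p_j'}\ge1\Big\}<1.
\end{equation}
For every $\eps>0$ there is $c>0$ such that, whenever $\blbp{\bff}\ge(\theta+\eps)\BLBp$, there are complex Gaussians $g_j$ with
\[\Big|\int f_jg_j\Big|\ge c\|f_j\|_{p_j}\|g_j\|_{p_j'}\quad\text{for every }j.\]
This conclusion is false for any smaller value of $\theta$.
\end{theorem}

Our proof also describes what happens below the threshold. A \emph{comb of rank $k$} is a set $C+\{\sum_{i=1}^kn_ia_i:n_i\in\Z,\ |n_i|\le N_i\}$, where $C$ is an ellipsoid with arbitrary center. Put
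\[\omega_k(f)=\sup_Q\big\|\min\big(|f|/\|f\|_p,\ |Q|^{-1/p}\one_Q\big)\big\|_p,\]
where $Q$ ranges over combs of rank $k$, and put $\omega_{-1}=0$. For nonnegative integers $\bk=(k_j)$, let
\[\theta_\bk=\sup\{\BL(\Gamma):\Gamma\text{ critical},\ \rank S_j\Gamma\ge k_j\text{ for all }j\}.\]

\begin{theorem}[Thresholds of every rank]\label{ranks}
Suppose that $\BLBp<\infty$ and that no simple factor is one-dimensional. If $\omega_{k_j-1}(f^\nu_j)\to0$ for every $j$, then
\[\limsup_{\nu\to\infty}\blbp{\bff^\nu}\le\theta_\bk\BLBp.\]
Equality holds for some such sequence of nonnegative tuples.
\end{theorem}

\begin{remark}
These results concern the range of deficits. They do not reprove the quadratic rate in \eqref{BCineq}, which is already optimal. Our argument gives no effective values for $M$ and $c$. Both must depend on $\bB$, because $\theta$ is discontinuous in $\bB$.
\end{remark}

\begin{remark}
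The use of the Balog--Szemer\'edi and Freiman theorems to locate quasi-extremizers, followed by a lift to a product of a lattice and a Euclidean space, is due to Christ \cite{C2}. Sharp thresholds of a similar kind are known for the $U^3$ norm \cite{ET}, for entropy \cite{T} and for sumsets \cite{HK}. The contrast between algebraic and transcendental coefficients is familiar from sums of dilates \cite{KL,KP,CL}.
\end{remark}

\section{Proof of Theorems \ref{main} and \ref{ranks}}
The upper bounds rest on three facts. The form in \eqref{BL} is concentrated on boundedly many progressions, each progression loses a factor determined by its ranks, and different progressions cannot combine to recover that loss. We prove the first two facts in Sections~\ref{inverse} and~\ref{loss}.

Put $q_j=1/p_j$ and drop $\bp$ from the notation. We allow data $B_j:V\to V_j$ in which some $V_j$ are zero. For $F_j\ge0$ write
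\[\Lambda_E(\bF)=\int_E\prod_jF_j(B_jx)^{q_j}\,dx,\qquad\Lambda=\Lambda_V.\]

\subsection{Rational data}
Call a datum over $\R$ or $\Q$ \emph{admissible} if it satisfies \eqref{finite} over that field. A \emph{morphism} $\bT\to\bB$ consists of linear maps $\phi,\phi_j$ with $\phi_jT_j=B_j\phi$. If both data are admissible and the targets of $\bT$ have dimensions $r_j$, then
\begin{equation}\label{morphism}
\rank\phi\le\sum_jq_j\rank\phi_j\le\sum_jq_j\big(r_j-\dim T_j(\ker\phi)\big)\le\rank\phi.
\end{equation}
So the kernel and image of $\phi$ are critical. The admissible data form an abelian category closed under extensions, and simple factors are unique by the Jordan--H\"older theorem. This is a case of King's theory of semistable representations \cite{K}.

\begin{theorem}[\cite{CDKSY,C1}]\label{discrete}
Let $T_j:G\to G_j$ be homomorphisms of finitely generated abelian groups. The inequality
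\[\Sigma(\mathbf g):=\sum_{x\in G}\prod_jg_j(T_jx)^{q_j}\le K\prod_j\|g_j\|_1^{q_j}\qquad(g_j\ge0)\]
holds in each of the following cases.
\begin{enumerate}
\item[(a)] $G=\Z^r$, $\rank H\le\sum q_j\rank T_jH$ for all subgroups $H$, and $K=1$.
\item[(b)] $G$ is finite, and $K$ is the maximum of $|H|/\prod|T_jH|^{q_j}$ over subgroups $H$.
\end{enumerate}
\end{theorem}

An \emph{integer form} of an admissible rational datum $\bT$ is its expression in bases that make every $T_j$ an integer matrix. By (a) and Riemann sums, its Euclidean constant is at most $1$. Let $\beta(\bT)\le1$ be the supremum of these constants. It suffices to consider forms with $T_j\Z^r=\Z^{r_j}$, since shrinking the target lattices increases the constant. Fubini's theorem, in $\Z$-bases adapted to a chain of critical subspaces, shows that $\beta(\bT)$ is at most the product of the values of $\beta$ on the simple factors of $\bT$.

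If $\bB$ is an admissible real datum, the inequality in \eqref{finite} also holds for finite-dimensional $\Q$-subspaces $U$, with dimensions taken over $\Q$. To see this, test \eqref{BL} on the images of a very small neighborhood of a large box in a lattice of $U$. Hence a critical subgroup $\Gamma$ spans an admissible rational datum $\Q\Gamma$, and $\BL(\Gamma)\le1$. Moreover \eqref{morphism} applies to $\Q$-linear morphisms from admissible rational data to admissible real data.

For each $i$ such that $\bS^i$ contains a nonzero critical subgroup, let $\bR^i$ be the rational datum spanned by one of least rank. It is simple over $\Q$.

\begin{lemma}\label{algebra}
\textup{(a)} If $\Gamma$ is a nonzero critical subgroup in $\bS^i$, all simple factors of $\Q\Gamma$ are isomorphic to $\bR^i$.

\textup{(b)} If all simple factors of $\bT$ are among the $\bR^i$, and its targets have dimensions $\br=(r_j)$, then $\beta(\bT)\le\theta_\br$.

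\textup{(c)} $\theta=\max_i\beta(\bR^i)$, an empty maximum being zero.
\end{lemma}
\begin{proof}
The image of $\bR^i\otimes\R\to\bS^i$ is critical, so it is everything. Thus $\Q\Gamma$ lies in a finite sum of real multiples of $\bR^i$. Such a sum is a quotient of a direct sum of copies of $\bR^i$, which proves (a).

If $\Gamma,\Gamma'$ are critical, then for all but countably many real $\lambda$ the sums $\Gamma+\lambda\Gamma'$ and $S_j\Gamma+\lambda S_j\Gamma'$ are direct. Then $\Gamma+\lambda\Gamma'$ is critical with constant $\BL(\Gamma)\BL(\Gamma')$. Combining nearly optimal lattices in the factors of $\bT$ in this way gives (b).

Finally, a nonzero critical $\Gamma$ has a nonzero projection to some $\bS^i$. So $\bR^i$ is a factor of $\Q\Gamma$, and $\BL(\Gamma)\le\beta(\bR^i)$. Together with (b) this gives (c).
\end{proof}

\subsection{Progressions}
From now on, objects other than the datum may depend on a suppressed index $\nu\in\mathbb N$. Fix a nonprincipal ultrafilter. Limits are taken along it, and assertions are required to hold for a set of $\nu$ belonging to it. Bounded integer sequences may therefore be treated as constants. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ do not depend on $\nu$. An estimate proved for all sequences is uniform in auxiliary parameters, as one sees by choosing a nearly worst parameter for each $\nu$.

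A \emph{progression} of complexity $n$ in $V$ is a set $P=\phi(G\cap K)$. Here $G\subset\R^n$ is a closed subgroup, $K$ is a symmetric convex body, and the linear map $\phi:\R^n\to V$ takes the identity component of $G$ onto $V$. Complexities will always be bounded. Put $P(t)=\phi(G\cap tK)$. For fixed $t$, this set is covered by $O(1)$ translates of $P$. We call $P$ \emph{rational} if, in fixed coordinates, it is the sum of a centered dyadic cube and a set $\{\sum n_ia_i:|n_i|\le N_i\}$ with rational $a_i$. There are only countably many rational progressions.

Progressions are preserved by products, sums, intersections, surjective linear images and sections by subspaces. For a fixed linear surjection $L$,
\begin{equation}\label{fiber}
|P|\approx|LP|\,|P\cap\ker L|.
\end{equation}
Indeed, each fiber of $P$ lies in a translate of $P(2)\cap\ker L$, and each fiber of $P(2)$ over $LP$ contains a translate of $P\cap\ker L$. In particular $|P||P'|\approx|P+P'||P\cap P'|$.

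Write $P\sim P'$ if each set is covered by $O(1)$ translates of the other. By Ruzsa's covering lemma \cite{TV}, this holds whenever translates of $P$ and $P'$ meet in measure $\gtrsim|P|+|P'|$. The equivalence classes form a lattice under $+$ and $\cap$.

By \eqref{BL}, $|P|\lesssim\prod|B_jP|^{q_j}$. Call $P$ \emph{critical} if the two sides are comparable. If $P,P'$ are critical, then
\[|P+P'||P\cap P'|\approx\prod_j\big(|B_j(P+P')|\,|B_jP\cap B_jP'|\big)^{q_j}.\]
Since $B_j(P\cap P')\subset B_jP\cap B_jP'$, it follows that
\begin{equation}\label{lattice}
P+P'\text{ and }P\cap P'\text{ are critical, and }B_j(P\cap P')\sim B_jP\cap B_jP'.
\end{equation}

\begin{proposition}[Quasi-extremizers]\label{inv}
Let $\bB$ be admissible with no one-dimensional simple factor. For each $\eta>0$ there is $M$ with the following property. If $\int F_j\le1$ for all $j$ and $\Lambda_E(\bF)\ge\eta$, then there is a rational progression $P$ of complexity at most $M$ such that
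\[E'=\{x\in E\cap P:F_j(B_jx)\le M/|B_jP|\text{ for all }j\}\]
satisfies $\Lambda_{E'}(\bF)\ge1/M$. In particular $P$ is critical.
\end{proposition}

\begin{proposition}[Loss on a progression]\label{lossprop}
Let $\bB$ be admissible and $P$ critical. There are integers $\br=(r_j)$ such that each $B_jP$ is equivalent under $\sim$ to a comb of rank $r_j$, and
\[\Lambda_P(\bF)\le\theta_\br\BL(\bB)\prod_j\Big(\int F_j\Big)^{q_j}+o(1)\quad\text{whenever }0\le F_j\lesssim\frac{\one_{B_jP}}{|B_jP|}.\]
\end{proposition}

\begin{lemma}\label{labels}
If $\mathcal A$ is a finite set of classes of critical progressions and $m_j:B_j\mathcal A\to[0,\infty)$, then
\[\sum_{a\in\mathcal A}\prod_jm_j(B_ja)^{q_j}\le\prod_j\Big(\sum_{b\in B_j\mathcal A}m_j(b)\Big)^{q_j}.\]
\end{lemma}
\begin{proof}
We use induction on $|\mathcal A|$, and may assume $|\mathcal A|\ge2$. For a critical class $c$, let $\tau$ be either $a\mapsto a+c$ or $a\mapsto a\cap c$. By \eqref{lattice}, $B_j\tau(a)=\tau_j(B_ja)$ for a map $\tau_j$. If some such $\tau$ is neither injective nor constant on $\mathcal A$, apply the induction hypothesis to each fiber of $\tau$, and then to $\tau\mathcal A$ with the push-forwards of the $m_j$.

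Otherwise, take distinct $a,a'\in\mathcal A$. Addition of $a+a'$ and intersection with $a\cap a'$ are not injective, so both are constant. Thus all of $\mathcal A$ lies between $a\cap a'$ and $a+a'$. If $B_ja=B_ja'$, it follows that $B_j$ is constant on $\mathcal A$. So each $B_j$ is constant or injective. Let $J$ index the injective ones.

For representatives $P,P'$ of $a,a'$, put $\lambda=|P+P'|/|P\cap P'|$ and $\lambda_j=|B_j(P+P')|/|B_j(P\cap P')|$. Then $\lambda\to\infty$ and $\lambda\approx\prod\lambda_j^{q_j}$. Also $\lambda_j\lesssim\lambda$ by \eqref{fiber}, and $\lambda_j\approx1$ for $j\notin J$. Hence $\sum_Jq_j\ge1$, and the lemma follows from H\"older's inequality.
\end{proof}

\subsection{The upper bounds}
If some factor is one-dimensional, a copy of $\Z$ in it is critical and has constant $1$. Then $\theta=1$ and \eqref{mainineq} is trivial. Assume that there is no such factor.

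Take a sequence of tuples with $\|f_j\|_{p_j}=1$, put $F_j=|f_j|^{p_j}$, and fix $\eta>0$. Starting from $E=\R^d$, repeatedly remove the set $E'$ of Proposition~\ref{inv} until $\Lambda_E(\bF)<\eta$. This takes $O(1)$ steps. Replace equivalent progressions by their sum. We obtain a finite set $\mathcal A$ of critical classes, representatives $P_a$, and a constant $M_0$ such that
\[\Lambda(\bF)\le\eta+\sum_{a\in\mathcal A}\Lambda_{P_a}\big((F_j\one_{E_{j,a}})_j\big),\qquad E_{j,a}=\{y\in B_jP_a:F_j(y)\le M_0/|B_jP_a|\}.\]
Let $m_j(b)$ be the limit of the integral of $F_j$ over $\bigcup_{B_ja=b}E_{j,a}$. If $B_ja\ne B_ja'$, then
\[\int_{E_{j,a}\cap E_{j,a'}}F_j\lesssim\frac{|B_jP_a\cap B_jP_{a'}|}{|B_jP_a|+|B_jP_{a'}|}\to0.\]
So the masses $m_j(b)$ add, and their sum is at most $1$. Proposition~\ref{lossprop} gives
\begin{equation}\label{profile}
\lim\Lambda(\bF)\le\eta+\BL(\bB)\sum_{a\in\mathcal A}\theta_{\br(a)}\prod_jm_j(B_ja)^{q_j}.
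\end{equation}

Under the hypothesis of Theorem~\ref{ranks}, $m_j(B_ja)=0$ whenever $r_j(a)<k_j$. All nonzero terms therefore have $\theta_{\br(a)}\le\theta_\bk$. By Lemma~\ref{labels}, $\lim\Lambda(\bF)\le\eta+\theta_\bk\BL(\bB)$. Since $\eta$ is arbitrary and the argument applies to every subsequence, the upper bound in that theorem follows.

For Theorem~\ref{main}, let $\mathcal A_0=\{a:\br(a)=0\}$, so that $\theta_{\br(a)}\le\theta+(1-\theta)\one_{\mathcal A_0}(a)$. If $B_ja\in B_j\mathcal A_0$, then $B_jP_a$ is equivalent to an ellipsoid, and $|f_j|\one_{E_{j,a}}$ lies under a sum of $O(1)$ normalized Gaussians. Hence $\sum_{b\in B_j\mathcal A_0}m_j(b)\le\lim\gamma_M(f_j)^{p_j}$ for some constant $M$. Applying Lemma~\ref{labels} to $\mathcal A$ and $\mathcal A_0$ in \eqref{profile}, we get
\[\lim\Lambda(\bF)\le\eta+\BL(\bB)\Big[\theta+(1-\theta)\prod_j\lim\gamma_M(f_j)\Big].\]
For $\eta<\eps\BL(\bB)$, this excludes a sequence whose $\nu$th term violates \eqref{mainineq} with $M=\nu$. \qed

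\subsection{The lower bounds}
\begin{lemma}\label{equiv}
For a sequence of nonnegative $f$ with $\|f\|_p=1$, the following are equivalent: $\gamma_1(f)\to0$; $\gamma_M(f)\to0$ for each $M$; $\omega_0(f)\to0$; $D_p(f)\to1$; and $\sup_g|\int fg|/\|g\|_{p'}\to0$, where $g$ ranges over complex Gaussians.
\end{lemma}
\begin{proof}
Clearly $\gamma_1\le\gamma_M\le M\gamma_1$. A normalized indicator of an ellipsoid lies under a bounded multiple of a normalized Gaussian, and the converse holds apart from an arbitrarily small tail. This deals with $\omega_0$.

In the last two conditions only positive Gaussians matter. For such a $g$ with $\|g\|_p=1$, put $u=\|\min(f,g)\|_p$. Both $\int fg^{p-1}$ and $I=\int f^{p-1}g$ lie between $u^p$ and $u+u^{p-1}$. Finally, $\|f-tg\|_p\ge\max(1-tI,t-1)$ for $t>0$, while $\|f-tg\|_p=1-tI+o(t)$ uniformly as $t\to0$.
\end{proof}

Since $\theta$ is the maximum of $\theta_\bk$ over the coordinate vectors $\bk$, the lemma reduces Corollary~\ref{cor} and all our optimality claims to the construction of examples attaining $\theta_\bk$. The construction works for every admissible $\bB$.

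In orthonormal bases adapted to the chains $V^i$ and $B_jV^i$, the matrix $B_j$ is block upper triangular with diagonal part $S_j$. Also $\BL(\bB)=\BL(\bS)$ by \cite[Lemma 4.8]{BCCT}. If $\Delta_t$ multiplies the $i$th block by $t^{-i}$, then $\Delta_t^{-1}B_j\Delta_t\to S_j$ as $t\to\infty$. The Jacobians of this change of variables cancel in \eqref{BL}, and $\omega_k$ is affinely invariant. By Fatou's lemma it suffices to construct continuous examples for $\bS$.

Let $\Gamma$ be critical, with matrices $T_j$ and parametrizations $\phi_j:\Z^{r_j}\to S_j\Gamma$. Choose continuous compactly supported probability densities $u_j$ and $v_j$ that nearly extremize $\Lambda$ for $\bS$ and $\bT$ respectively. Set
\[F_j(y)=\sum_{n\in\Z^{r_j}}N^{-r_j}v_j(n/N)\,\delta^{-d_j}u_j\big((y-\phi_jn)/\delta\big),\]
where $N\to\infty$ and $\delta$ is sufficiently small in terms of $N$. Then $\int F_j\to1$. Integrating near the points of $\Gamma$ and passing to the limit in a Riemann sum gives $\lim\Lambda(\bF)\ge\Lambda(\mathbf u)\Lambda(\mathbf v)$. This is as close to $\BL(\bS)\BL(\Gamma)$ as we wish.

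We claim that $\omega_k(F_j^{q_j})\to0$ for $k<r_j$. We have $F_j\lesssim\one_{Q_j}/|Q_j|$, where $Q_j$ is the image under $(w,n)\mapsto w+\phi_jn$ of a box $\Pi\subset\R^{d_j}\times\Z^{r_j}$ with sides $\approx\delta$ and $\approx N$. By the choice of $\delta$, this map is injective on the $N$-fold sum of $\Pi$. If the claim fails, there is a comb $Q$ of rank $k$ with $|Q\cap Q_j|\approx|Q|\approx|Q_j|$. The preimage of $Q\cap Q_j$ has density $\gtrsim1$ in $\Pi$. After $\Pi$ is rescaled to unit size, this preimage cannot lie in a thin slab, so it contains the vertices of a simplex of volume $\gtrsim1$. The $t$-fold sum of $Q\cap Q_j$ therefore contains $\gtrsim t^{d_j+r_j}$ disjoint translates of $Q\cap Q_j$. But it is covered by $O(t^{d_j+k})$ translates of $Q$. For a large fixed $t$ this is a contradiction.

A diagonal argument now gives examples attaining $\theta_\bk$. When $\theta_\bk=0$, indicator functions of combs like $Q_j$, of rank $k_j$ and with rationally independent generators, will do. \qed

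\section{Remarks and examples}\label{examples}
\begin{remark}
If there is a one-dimensional factor then $\theta=1$, and the examples above show that the datum is not Gaussian-stable. If there is none, the datum is Gaussian-stable by \cite[Theorem 1.1]{AF}, and the same examples force $\theta<1$.
\end{remark}

\begin{remark}
If $\bS^i$ has entries in a real number field $\mathbb K$, any lattice in its space of $\mathbb K$-points is critical, so $\theta>0$. Conversely, if $\theta>0$ then some $\bS^i$ is a simple factor of $\bR^i\otimes\R$. The maximal chains of critical subspaces of the latter form a semialgebraic set defined over $\Q$, since the exponents enter only through finitely many patterns of dimensions. By the Tarski--Seidenberg principle one such chain is algebraic. By Jordan--H\"older, $\bS^i$ has algebraic entries in suitable bases.

For example, take five linear forms on $\R^3$ in general position, with all $p_j=5/3$. This datum is simple and is covered by \eqref{BCineq}. Its equivalence classes depend on two real parameters, so $\theta=0$ for almost every choice of the forms.
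\end{remark}

\begin{remark}
For Young's inequality on $\R^n$, with $\sum q_j=2$, every simple factor is the datum $x,y,x+y$. An integer form of it consists of $v_1,v_2,v_3\in\Z^2$. Write $[ij]=|\det(v_i,v_j)|$. By a change of variables its constant is
\[\bA_{p_1}\bA_{p_2}\bA_{p_3}\,[23]^{-1/p_1'}[13]^{-1/p_2'}[12]^{-1/p_3'}.\]
Lemma~\ref{algebra}(c) gives $\theta=\bA_{p_1}\bA_{p_2}\bA_{p_3}$, so \eqref{universal} is an equality here when all $p_j<2$.

If all $p_j=3/2$, then $\theta=\sqrt3/2=0.866\ldots$. Our examples have $D_{p_j}(f_j)\to1$ for all three indices, so the constant in \eqref{BCineq} satisfies $1-c_j\ge\theta^{1/3}=0.953\ldots$. Thus no choice of constants in \eqref{BCineq} yields Corollary~\ref{cor}.
\end{remark}

\begin{remark}
For four pairwise independent vectors in $\R^2$ and all $p_j=2$, Lieb's theorem gives (compare \cite{BBCF})
\[\BL^{-2}=\inf_{t_j>0}\frac{\sum_{i<j}t_it_j[ij]^2}{4\sqrt{t_1t_2t_3t_4}}=\tfrac12\big([12][34]+[13][24]+[14][23]\big).\]
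By the Pl\"ucker relation this is the largest of the three products. In an integer form of $x,y,x+y,x+(a/b)y$, the products are integers in the ratio $|a-b|:|b|:|a|$. These three values are attained by $x,y,x+y,bx+ay$. This proves the formula in the introduction. A transcendental $\lambda$ gives $\theta=0$, because the cross-ratio is invariant under changes of bases.
\end{remark}

\section{Quasi-extremizers; proof of Proposition \ref{inv}}\label{inverse}
We use a pointwise version, with bounded errors, of the entropy form of \eqref{BL} \cite{CC}. The calculus is in the spirit of Hrushovski's pseudofinite dimension \cite{H}, and Lemma~\ref{split} is analogous to the fibring lemma of \cite{GGMT}.

For real random variables write $\xi\preceq\zeta$ if $\lim_{M\to\infty}\lim_\nu\Pr(\xi>\zeta+M)=0$. Write $\xi\simeq\zeta$ if also $\zeta\preceq\xi$. Suppose that, given $W$, the vector $X$ has a density $\mu_W$ on a translate of a fixed vector space. Put $\imath(X|W)=-\log\mu_W(X)$. For a fixed linear map $L$, and for functions $g_W\ge0$ with $\int g_W\lesssim1$,
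\begin{equation}\label{rules}
\imath(X|W)\simeq\imath(LX|W)+\imath(X|LX,W),\qquad\imath(X|W)\preceq-\log g_W(X).
\end{equation}
The second rule is Markov's inequality for $g_W(X)/\mu_W(X)$. It shows that further conditioning reduces $\imath$ as long as the affine space is unchanged, and that $\imath(X|W)\preceq\log|E_W|$ if $X\in E_W$. Together with \eqref{BL} it gives
\begin{equation}\label{entBL}
\imath(X|W)\preceq\sum_jq_j\imath(B_jX|W).
\end{equation}

Call $X$ \emph{critical over $W$} if $\simeq$ holds in \eqref{entBL}. Say that $X$ \emph{fills} the progression $P$ over $W$ if $X\in P$ and $\imath(X|W)\simeq\log|P|$. We omit $W$ when it is constant. If $X$ fills $P$ over $W$, then \eqref{fiber} and \eqref{rules} give
\begin{equation}\label{fill}
\imath(LX|W)\simeq\log|LP|,\qquad\imath(X|LX,W)\simeq\log|P\cap\ker L|.
\end{equation}
In that case $X$ is critical exactly when $P$ is.

To \emph{localize} $X$ is to condition it on an event $X\in E$ of probability $\gtrsim1$. The new density of $LX$ is at most a constant times the old one. By \eqref{rules}, all the quantities $\imath(LX)$ and $\imath(LX|L'X)$ are therefore unchanged up to $\simeq$. So localization preserves criticality and filling.

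\begin{proposition}\label{seq}
If $\bB$ is admissible and has no one-dimensional simple factor, every critical $X$ has a localization that fills a rational progression.
\end{proposition}

This implies Proposition~\ref{inv} for the same datum. Indeed, suppose that $(\bF,E)$ is a sequence whose $\nu$th term violates that proposition with $M=\nu$. Give $X$ the density $\one_E\prod(F_j\circ B_j)^{q_j}/\Lambda_E(\bF)$. Since $\imath(B_jX)\preceq-\log F_j(B_jX)$, the vector $X$ is critical. After localizing so that it fills $P$, we have $\log|B_jP|\preceq-\log F_j(B_jX)$ by \eqref{fill}. So the required conclusion holds with a bounded $M$, a contradiction.

\begin{lemma}\label{split}
Let $X$ be critical over $W$ and let $V'$ be a critical subspace. Put $Y=X\bmod V'$ and $Y_j=B_jX\bmod B_jV'$. Then $Y$ is critical over $W$ for the quotient datum, $X$ is critical over $(Y,W)$ for the restriction to $V'$, and $\imath(B_jX|Y,W)\simeq\imath(B_jX|Y_j,W)$.
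\end{lemma}
\begin{proof}
We have $\imath(Y|W)\preceq\sum q_j\imath(Y_j|W)$ and $\imath(X|Y,W)\preceq\sum q_j\imath(B_jX|Y,W)$. Also $\imath(B_jX|Y,W)\preceq\imath(B_jX|Y_j,W)$. These combine to give \eqref{entBL}, so each holds with $\simeq$.
\end{proof}

\begin{lemma}\label{simple}
Let $\bB$ be simple, and let $\mathcal L$ be the lattice of subspaces generated by $0$, $V$ and the $\ker B_j$. If $X$ is critical over $W$ and $s=\imath(X|W)/d$, then
\[\imath(X\bmod U\,|\,W)\simeq s\operatorname{codim}U\qquad(U\in\mathcal L).\]
Consequently critical progressions satisfy $|B_jP|^d\approx|P|^{d_j}$. If $P,P'$ are critical and $B_jP\sim B_jP'$ for one $j$ with $d_j>0$, then $P\sim P'$.
\end{lemma}
\begin{proof}
Let $L$ be a surjection of rank $k$. Give $B_j$ the weight $(1-\eta k)q_j$ and adjoin $L$ with weight $\eta d$. By simplicity this datum is admissible for small $\eta>0$. Applying \eqref{entBL} to it gives $\imath(LX|W)\succeq ks$. Criticality forces $\simeq$ for each $L=B_j$. By \eqref{rules}, $e(U)=\imath(X\bmod U|W)$ satisfies
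\[e(U_1\cap U_2)+e(U_1+U_2)\preceq e(U_1)+e(U_2).\]
So the subspaces for which $\simeq$ holds form a lattice. For the remaining claims, take $X$ uniform on $P$, $P'$ and $P+P'$, which are all critical by \eqref{lattice}. The three sets then have comparable measures.
\end{proof}

\begin{lemma}\label{BSG}
Let $(Z_1,Z_2)$ have a density on $\R^n\times\R^n$ given $W$, and put $Z=Z_1+Z_2$. If
\[\imath(Z_1|W)\simeq\imath(Z_2|W)\simeq\imath(Z)\simeq\tfrac12\imath(Z_1,Z_2|W),\]
then a localization of $Z$ fills a rational progression.
\end{lemma}
\begin{proof}
Choose a constant $M$ and a value of $W$ for which these relations hold with error at most $M$ with conditional probability at least $1/2$. For $l\in\Z$, let $E_l$ be the set where the unconditional density of $Z$ lies in $(e^{-l-1},e^{-l}]$. Let $E_{i,l}$ be the set where the conditional density of $Z_i$ is within a factor $e^{M+1}$ of $e^{-l}$. Then $|E_l|\lesssim e^l$ and $\sum_le^{-l}|E_{i,l}|\lesssim1$. The numbers
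\[t_l=e^{-2l}\langle\one_{E_{1,l}}*\one_{E_{2,l}},\one_{E_l}\rangle\le e^{-2l}|E_{1,l}||E_{2,l}|\]
satisfy $\sum t_l\gtrsim1$ and $\sum t_l^{1/2}\lesssim1$. So some $t_l\gtrsim1$. For this $l$, Cauchy--Schwarz gives $\|\one_{E_l}*\one_{E_l}\|_2^2\gtrsim e^{3l}$.

Approximate $E_l$ in measure by a finite union of small dyadic cubes of equal size. Their index set $I\subset\Z^n$ has additive energy $\gtrsim|I|^3$. By the Balog--Szemer\'edi--Gowers and Freiman theorems \cite{TV}, a proportion $\gtrsim1$ of $I$ lies in a generalized arithmetic progression of bounded rank and size $O(|I|)$. Treat its base point as one more generator, symmetrize, and add a cube. We get a rational progression $P$ with $|P|\approx|P\cap E_l|\approx e^l$. Localize to $P\cap E_l$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{seq} for simple data]
Here $d\ge2$. Let $U$ be a maximal proper member of $\mathcal L$, let $k$ be its codimension, and let $L:V\to V/U$ be the quotient map.

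Suppose that the members of $\mathcal L$ not contained in $U$ were closed under intersection. They would then share a vector $v\ne0$. If $\xi\ne0$ is a functional vanishing on $U$, the map $x\mapsto\xi(x)v$ preserves every $\ker B_j$, and so defines a morphism $\bB\to\bB$. Its image is a critical line, which is impossible.

So there are $U_1,U_2\in\mathcal L$ with $U_1\cap U_2\subset U$ and $U_1+U=U_2+U=V$. Write $L=L_1+L_2$ with $L_iU_i=0$, and put $W=X\bmod(U_1+U_2)$. The restrictions of $L_1$, $L_2$ and $(L_1,L_2)$ to $U_1+U_2$ are surjective. Their kernels are $U_1+(U_2\cap U)$, $U_2+(U_1\cap U)$ and $(U_1\cap U)+(U_2\cap U)$, which all belong to $\mathcal L$. With $s=\imath(X)/d$, Lemma~\ref{simple} gives
\[\imath(L_1X|W)\simeq\imath(L_2X|W)\simeq\imath(LX)\simeq ks,\qquad\imath(L_1X,L_2X|W)\simeq2ks.\]
By Lemma~\ref{BSG} we may localize so that $LX$ fills a progression $Q$. Then $s\simeq s_0:=k^{-1}\log|Q|$.

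Let $\tilde X$ be an independent copy of $X$, and put $Z=\tilde X-X$. Applying Lemma~\ref{split} to the diagonal in $\bB\oplus\bB$ shows that $Z$ is critical. Since $LZ\in Q(2)$, Lemma~\ref{simple} gives $\imath(Z)\preceq ds_0$. Also $\imath(Z)\succeq\imath(Z|X)\simeq ds_0$. Lemma~\ref{BSG}, applied to $X+Z=\tilde X$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{seq} in general]
We use induction on the number of simple factors. Let $\bB'$ be the simple datum on $V'=V^1$, and let $\bB''$ be the quotient. Define $Y,Y_j$ as in Lemma~\ref{split}, and write $y_j=B_j''y$. Number the indices so that $B_j'\ne0$ exactly for $j\le k$. Then
\[\sigma:=\sum_{j\le k}q_j>1.\]
Otherwise the scaling condition would make all these $B_j'$ injective and every line in $V'$ critical.

\emph{Step 1: progressions in the fibers.} Let $\mu_y$ be the density of $X$ given $Y=y$, and let $\mu_{j,u}$ be that of $B_jX$ given $Y_j=u$. By Lemma~\ref{split}, $\mu_Y(X)\approx\prod\mu_{j,Y_j}(B_jX)^{q_j}$ with probability at least $1/2$. Apply Proposition~\ref{inv} for $\bB'$ on each fiber where this event has conditional probability at least $1/4$. We get a critical rational progression $P_y\subset V'$, and a subset $E_y$ of a translate of $P_y$, such that $\mu_y(E_y)\gtrsim1$ and
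\[\mu_y(x)\approx\prod_j\mu_{j,y_j}(B_jx)^{q_j},\qquad\mu_{j,y_j}(B_jx)\le M/|B_jP_y|\qquad(x\in E_y).\]
By \eqref{BL} for $\bB'$, every measurable set $D$ satisfies
\begin{equation}\label{small}
\mu_y(E_y\cap B_j^{-1}D)\lesssim\mu_{j,y_j}(D)^{q_j}.
\end{equation}

For $j\le k$, a \emph{cell over $u$} is a set $\{w\in Q:\mu_{j,u}(w)\le M/|Q|\}$. Here $Q$ is a translate, lying over $u$, of the image under $B_j'$ of a rational progression of complexity at most $M$. Thus $B_jE_y$ lies in a cell $D_j(y)$ over $y_j$, contained in a translate of $B_jP_y$. Fix a small $\delta>0$. Select cells over $u$ one at a time, as long as it is possible to add more than $\delta$ to the $\mu_{j,u}$-measure of their union. At most $1/\delta$ cells are selected, and they cover every cell up to measure $\delta$. The translations may be taken from a countable dense set, so all our choices can be made measurably.

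By \eqref{small}, at least half the mass of $E_y$ is mapped into selected cells by all the $B_j$ with $j\le k$. By the pigeonhole principle there are cells $D_j^*(u)\subset Q_j(u)$ such that
\[E_y^*=\{x\in E_y:B_jx\in D_j^*(y_j)\text{ for all }j\le k\}\]
has $\mu_y(E_y^*)\gtrsim1$ for a set of $y$ of probability $\gtrsim1$. For these $y$, \eqref{small} shows that $D_j(y)\cap D_j^*(y_j)$ has $\mu_{j,y_j}$-measure $\gtrsim1$. Its Lebesgue measure is therefore $\gtrsim|B_jP_y|+|Q_j(y_j)|$. After localizing to the union of these sets $E_y^*$, we have
\begin{equation}\label{step1}
\imath(X|Y)\simeq\log|P_Y|,\qquad B_jX\in Q_j(Y_j),\qquad Q_j(Y_j)\sim B_jP_Y\quad(j\le k).
\end{equation}
By Lemma~\ref{simple}, $P_y\sim P_{\tilde y}$ uniformly whenever $y_j=\tilde y_j$ for some $j\le k$. Using the induction hypothesis, localize further so that $Y$ fills a progression $R$, necessarily critical.

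\emph{Step 2: a mixing chain.} Let $X^0$ have the law of $X$. For $1\le i\le k$, draw $X^i$ from the law of $X$ conditioned on $Y_i=Y_i^{i-1}$. Each $X^i$ has the law of $X$. The increment $h^i=Y^i-Y^{i-1}$ lies in $H_i=R(2)\cap\ker B_i''$. By \eqref{fill} and the chain rule, $(h^1,\dots,h^k)$ fills $\prod H_i$ over $Y^0$.

Let $H\subset R(2k+1)$ be the sum of the $H_i$ and an arbitrarily small ball, and put $t=|H|/|R|$. By \eqref{fiber}, $|B_i''H|\lesssim|H|/|H_i|\approx t|B_i''R|$ for $i\le k$. For the other indices $|B_i''H|\lesssim|B_i''R|$. Since $R$ is critical, \eqref{BL} gives $t\lesssim t^\sigma$, so $t\gtrsim1$. Shrinking the ball, we find that $|\sum H_i|\approx|R|$. In particular the kernels span. Now \eqref{fill}, applied to the sum of the increments, gives
\begin{equation}\label{mix}
\imath(Y^k|Y^0)\simeq\log|R|\simeq\imath(Y^k).
\end{equation}
This argument also applies after any further localization of $X$.

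\emph{Step 3: making the fiber progression constant.} By Step 1, $P_{Y^k}\sim P_{Y^0}$. By \eqref{mix}, there is $y^0$ such that the law of $Y^k$ given $Y^0=y^0$ puts half its mass where its density is $\lesssim$ that of $Y$. So $P_Y\sim P':=P_{y^0}$ with probability $\gtrsim1$. Localize to this event. Cover each $Q_j(Y_j)$ by $O(1)$ translates of $B_jP'$ and localize once more. Then \eqref{step1} becomes
\begin{equation}\label{step3}
\imath(X|Y)\simeq\log|P'|,\qquad B_jX\in\psi_j(Y_j)+B_jP'\quad(j\le k)
\end{equation}
for some functions $\psi_j$. Rebuild the chain for this $X$.

\emph{Step 4: the increments.} Fix $i$. Write $(X,\tilde X)=(X^{i-1},X^i)$, $h=h^i$ and $Z=Z^i=\tilde X-X$. Since $\imath(h)\preceq\log|H_i|\simeq\imath(h|Y)$, we have $\imath(Y|h)\simeq\imath(Y)$. Hence
\begin{align*}
\imath(X,Z|h)&\simeq\imath(X)+\imath(\tilde X|\tilde Y),\\
\imath(B_jX,B_jZ|h)&\preceq\imath(B_jX)+\imath(B_j\tilde X|\tilde Y_j).
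\end{align*}
The second line uses the fact that $(B_jX,h)$ determines $\tilde Y_j$. By Lemma~\ref{split}, the weighted sum of the right sides of the second line is $\simeq$ the right side of the first. So $(X,Z)$ is critical over $h$ for $\bB\oplus\bB'$. Applying that lemma to $V\oplus0$, we see that $Z$ is critical over $h$ for $\bB'$.

By \eqref{step3}, $B_iZ\in B_iP'(2)$. Lemma~\ref{simple} therefore gives $\imath(Z|h)\preceq\log|P'|$, and so
\[\imath(Z^i)\preceq\log|H_i|+\log|P'|\simeq\imath(X^i|X^{i-1}).\]
Summing over $i$ yields $\imath(X^0,Z^1,\dots,Z^k)\succeq\imath(X^0)+\imath(Z^1,\dots,Z^k)$. Thus $Z^*=X^k-X^0=\sum Z^i$ satisfies $\imath(X^0|Z^*)\simeq\imath(X^0)$.

Put $l=\log|R|+\log|P'|$. By \eqref{mix} and \eqref{step3}, $\imath(X^0)\simeq\imath(X^k)\simeq l$ and $\imath(X^0,Z^*)\simeq\imath(X^0,X^k)\simeq2l$. It follows that $\imath(Z^*)\simeq l$. Lemma~\ref{BSG}, applied to $X^0+Z^*=X^k$, completes the induction.
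\end{proof}

\section{The loss on a progression; proof of Proposition \ref{lossprop}}\label{loss}
We first treat a box in a lattice. The proof combines Ball's convolution argument \cite[Lemma 6.1]{BCCT} with Bogolyubov's almost periodicity of convolutions.

\begin{lemma}\label{box}
Let $T_j:\Z^r\to\Z^{r_j}$ be a fixed admissible datum, and let $N\to\infty$. If $0\le g_j\lesssim N^{-r_j}$ and $g_j$ is supported in $\{|n|\lesssim N\}$, then
\[\Sigma(\mathbf g)\le\beta(\bT)\prod_j\|g_j\|_1^{q_j}+o(1).\]
\end{lemma}
\begin{proof}
Let $\kappa\le1$ be the least constant that can stand in place of $\beta(\bT)$. We may assume $\|g_j\|_1=1$. Put $G_j=g_j*g_j$. In
\[\Sigma(\mathbf g)^2=\sum_z\sum_x\prod_j\big(g_j(T_jx)\,g_j(T_jz-T_jx)\big)^{q_j}\]
only $O(N^r)$ values of $z$ contribute. The functions $N^{r_j}g_j(\cdot)g_j(T_jz-\cdot)$ satisfy the hypotheses uniformly in $z$. So the inner sum is at most $\kappa\prod G_j(T_jz)^{q_j}+o(N^{-r})$, and $\Sigma(\mathbf g)^2\le\kappa\Sigma(\mathbf G)+o(1)$. It suffices to show that $\lim\Sigma(\mathbf G)\le\beta(\bT)$, for then $\kappa^2\le\kappa\beta(\bT)$.

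Fix $\delta>0$. For a bounded integer $b$ and a coordinate vector $v$,
\[\|G_j(\cdot+bv)-G_j\|_1^2\lesssim N^{r_j}\int_{\mathbb T^{r_j}}|\hat g_j(\xi)|^4\,|e^{2\pi ib\xi\cdot v}-1|^2\,d\xi.\]
We have $N^{r_j}\int|\hat g_j|^2\lesssim1$, $|\hat g_j|\le1$ and $|\nabla\hat g_j|\lesssim N$. So $\{|\hat g_j|\ge\delta\}$ is covered by $O_\delta(1)$ balls of radius $1/N$. Dirichlet's theorem gives $1\le b=O_\delta(1)$ such that $b\xi$ is within $\delta$ of an integer point for all their centers $\xi$ and all $j$. The right side above is then $O(\delta^2)$.

By Theorem~\ref{discrete}(a), replacing each $G_j$ by $G_j(\cdot+b\lfloor T_j\tau\rfloor)$, with $\tau\in[0,1)^r$, changes $\Sigma(\mathbf G)$ by $O(\sum\delta^{q_j})$. The average over $\tau$ of the new sums is
\[\sum_{a\in\{1,\dots,b\}^r}\int_{\R^r}\prod_jG_j\big(T_ja+b\lfloor T_jw\rfloor\big)^{q_j}\,dw\le\BL(\bT)\sum_{a\in(\Z/b\Z)^r}\prod_j\bar G_j(T_ja)^{q_j},\]
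where $\bar G_j$ is the push-forward of $G_j$ modulo $b$. By Theorem~\ref{discrete}(b), the last sum is at most $|H|/\prod|T_jH|^{q_j}$ for some subgroup $H=L/b\Z^r$. With $L_j=T_jL+b\Z^{r_j}$, this ratio equals $\prod(\det L_j)^{q_j}/\det L$. Its product with $\BL(\bT)$ is the constant of the integer form $T_j:L\to L_j$, and so is at most $\beta(\bT)$. Let $\delta\to0$.
\end{proof}

\begin{lemma}\label{normal}
Given a progression $P$, there are a centered ellipsoid $C$, boundedly many vectors $a_i$ and numbers $N_i\ge1$ with the following property. Put
\[\Pi(t)=\{(v,n):v\in tC,\ n_i\in\Z,\ |n_i|\le tN_i\},\qquad\pi(v,n)=v+\sum n_ia_i.\]
For each fixed $t$, the map $\pi$ is injective on $\Pi(t)$, and $\pi\Pi(t)\subset P(O(1))$ and $P(t)\subset\pi\Pi(O(1))$.
\end{lemma}
\begin{proof}
Consider all progressions $P'$ with $P'(t)\subset P(O(1))$ and $P(t)\subset P'(O(1))$ for each fixed $t$. Choose one, $\phi(G\cap K)$, of least complexity. By John's theorem we may take $K$ to be the unit ball.

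Suppose that $\phi w=0$ for some $0\ne w\in G$ with $|w|\lesssim1$. Project orthogonally along $w$. Every point of the image of $G$ has a preimage in $G$ within distance $|w|$. So the image is closed and gives a competitor of smaller complexity. Hence $\phi$ is injective on each $G\cap tK$, and it maps the identity component $G^0$ bijectively to $V$.

Put $C=\phi(G^0\cap K)$. The lattice $G\cap(G^0)^\perp$ has a reduced basis $w_i$, for which $|\sum n_iw_i|\approx\max|n_i||w_i|$. By minimality $|w_i|\lesssim1$. Take $a_i=\phi w_i$ and $N_i=\lceil1/|w_i|\rceil$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lossprop}]
\emph{Step 1: triangular form.} Apply Lemma~\ref{normal} to $P$ and to each $B_jP$, marking the objects for the latter with an index $j$. Then $|P|\approx|C|\prod_iN_i$ and $|B_jP|\approx|C_j|\prod_kN_{jk}$.

By injectivity, $\pi_j^{-1}B_j\pi:\Pi(t)\to\Pi_j(O(1))$ preserves sums that stay in $\Pi(t)$. It sends $(v,0)$ to $(B_jv,0)$ for small $v$. It therefore has the form
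\begin{equation}\label{lift}
(v,n)\longmapsto(B_jv+E_jn,\ T_jn),
\end{equation}
with $E_j$ linear and $T_j$ an integer matrix. Moreover $B_jC\subset O(1)C_j$, the $i$th column of $E_j$ lies in $O(1/N_i)C_j$, and $(T_j)_{ki}=O(N_{jk}/N_i)$.

Group all the $N_i$ and $N_{jk}$ by order of magnitude. After changing them by bounded factors, we may assume that they take values $L_1,\dots,L_s$, where $L_t/L_{t+1}\to\infty$ and $L_s=1$. The last group may be empty. Each $T_j$ is then block upper triangular. Its diagonal blocks $T_j^t:\Z^{r^t}\to\Z^{r_j^t}$ are bounded, and hence independent of $\nu$. The set $B_jP$ is equivalent to a comb of rank $r_j:=\sum_{t<s}r_j^t$.

\emph{Step 2: the blocks are admissible.} Fix $t$, a rational subspace $U\subset\R^{r^t}$ and a large constant $\lambda$. Let $\Omega$ consist of those $(v,n)\in\Pi(\lambda)$ for which $\dist(n^t,U)\le L_t$ and $|n^u|\le L_u$ for all $u>t$. By \eqref{lift}, with constants independent of $\lambda$,
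\[|\pi\Omega|\gtrsim\lambda^{d+\sum_{u<t}r^u+\dim U}|P|,\qquad|B_j\pi\Omega|\lesssim\lambda^{d_j+\sum_{u<t}r_j^u+\dim T_j^tU}|B_jP|.\]
Put $\delta_t=\sum_{u\le t}(\sum_jq_jr_j^u-r^u)$. Since $P$ is critical, \eqref{BL} gives
\begin{equation}\label{rankcond}
\dim U\le\delta_{t-1}+\sum_jq_j\dim T_j^tU.
\end{equation}
Taking $U=\R^{r^t}$ shows that $\delta_t\ge0$. On the other hand,
\[1\approx\frac{\prod|B_jP|^{q_j}}{|P|}\approx\frac{\prod|C_j|^{q_j}}{|C|}\prod_{t<s}\Big(\frac{L_t}{L_{t+1}}\Big)^{\delta_t},\]
and the first factor on the right is $\gtrsim1$. Therefore $\delta_t=0$ for $t<s$, and
\begin{equation}\label{convex}
|C|\approx\prod_j|C_j|^{q_j}.
\end{equation}
By \eqref{rankcond}, $\bT^t$ is admissible for $t<s$, and $\bT^s$ satisfies the hypothesis of Theorem~\ref{discrete}(a).

\emph{Step 3: the estimate.} Lift $F_j$ to $\Pi_j(O(1))$, and let $g_j(n)$ be the integral of the lift over the continuous variable. Then $\|g_j\|_1=\int F_j$ and $g_j\lesssim\prod_kN_{jk}^{-1}$. Applying \eqref{BL} in the variable $v$ of \eqref{lift}, we obtain
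\[\Lambda_P(\bF)\le\BL(\bB)\sum_{|n_i|\lesssim N_i}\prod_jg_j(T_jn)^{q_j}.\]
If $s>1$, fix $n^2,\dots,n^s$ and apply Lemma~\ref{box} to the sum over $n^1$, after multiplying $g_j$ by $\rho_j=\prod_{t>1}L_t^{r_j^t}$. The error is $o(\prod\rho_j^{-q_j})$ uniformly, and there are $O(\prod\rho_j^{q_j})$ choices of the fixed variables. We are left with $\beta(\bT^1)$ times a sum of the same type over the remaining blocks. Continue in this way, using Theorem~\ref{discrete}(a) for the last block. This gives
\[\Lambda_P(\bF)\le\BL(\bB)\prod_{t<s}\beta(\bT^t)\prod_j\Big(\int F_j\Big)^{q_j}+o(1).\]
Now $\prod_{t<s}\beta(\bT^t)\le\beta(\bigoplus_{t<s}\bT^t)$. By Lemma~\ref{algebra}(b), it remains to show that every simple factor of these $\bT^t$ is one of the $\bR^i$.

\emph{Step 4: a limit datum.} Choose coordinates in which $C$ and the $C_j$ are unit balls, and the chains $V^i$ and $B_jV^i$ consist of fixed coordinate subspaces. (A similar renormalization is used in \cite{AF}.) In these coordinates the $B_j$ are bounded, and by \eqref{convex} so is their Brascamp--Lieb constant. By Fatou's lemma the limit $\bB^\infty$ is admissible. The coordinate subspaces above are critical for it, so its diagonal blocks are admissible too.

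The $i$th diagonal block is a limit of data isomorphic to $\bS^i$. Normalize these isomorphisms and pass to the limit. We get a nonzero morphism from $\bS^i$ to that block. By simplicity and equality of dimensions, it is an isomorphism. Consequently an admissible datum with a nonzero morphism to $\bB^\infty$ also has one to some $\bS^i$.

\emph{Step 5: identifying the factors.} Let $\mathcal Z$ be the ring of integer sequences modulo the ultrafilter. Choose finitely generated additive subgroups $M_{s-1}=\Z,M_{s-2},\dots,M_1$ of $\mathcal Z$ in turn, as follows. The group $M_u$ is generated by $1$ and by the products of $M_t$ with the entries of the $(u,t)$ blocks of the $T_j$, for $u<t<s$. Those entries are $O(L_u/L_t)$, so each element of $M_u$ is $O(L_u)$.

The $T_j$ map $\bigoplus_{t<s}M_t^{r^t}$ to $\bigoplus_{t<s}M_t^{r_j^t}$. These groups are free of finite rank, so we obtain a rational datum $\widehat\bT$ that does not depend on $\nu$. It is an iterated extension of copies of the $\bT^t$, $t<s$, and each of them occurs. In particular it is admissible.

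For $z$ in the source lattice put $\phi z=\pi(0,z)$, and define $\phi_j$ similarly. In the coordinates of Step 4, \eqref{lift} gives $B_j\phi z-\phi_jT_jz=O(1)$. The injectivity in Lemma~\ref{normal} gives $|\phi z|\to\infty$ for every $z\ne0$.

Restrict $\phi,\phi_j$ to any nonzero admissible subdatum of $\widehat\bT$, divide by the largest of their norms, and pass to the limit. We get a nonzero morphism to $\bB^\infty$, and hence one to some $\bS^i$. By \eqref{morphism} and Lemma~\ref{algebra}(a), all simple factors of its image are isomorphic to $\bR^i$, and its kernel is a smaller admissible subdatum. By induction on dimension, all simple factors of $\widehat\bT$ are among the $\bR^i$.
\end{proof}

\section{Complex inputs; proof of Theorem \ref{complex}}
As in \cite{BC}, we use the Fourier invariance theorem of \cite{BBBCF}. It states that for any datum the inequality
\begin{equation}\label{FBL}
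\Big|\int\prod_jf_j(B_jx)\,dx\Big|\le\BLBp\prod_j\bA_{p_j}^{-d_j}\|\hat f_j\|_{p_j'}
\end{equation}
holds for Schwartz functions, and that its constant is optimal. When all $p_j<2$ it extends to $f_j\in L^{p_j}$ by density.

Let $\bT$ be the integer datum of a nonzero critical subgroup, and let $L$ be the image of $\Z^r$ in $\bigoplus\Z^{r_j}$. The integer vectors orthogonal to $L$ form a lattice $L'$ with $\det L'\le\det L$. Its coordinate projections form an integer datum $\bT'$, and
\[\int\prod_jf_j(T_jx)\,dx=\frac{\det L'}{\det L}\int\prod_j\hat f_j(T_j'\xi)\,d\xi.\]
By \eqref{FBL}, $\BL(\bT',\bp')$ is finite, and so at most $1$. The optimality in \eqref{FBL} then gives $\BL(\bT,\bp)\le\prod\bA_{p_j}^{r_j}$. The conditions \eqref{finite} for $\bT'$ give $\max r_j\le\rank L'=\sum r_j/p_j'$. So $J=\{j:r_j>0\}$ satisfies $\sum_J1/p_j'\ge1$, which proves \eqref{universal}.

Suppose next that the correlation statement fails. Then there are normalized tuples with $\lim\blbp{\bff}>\theta\BLBp$ such that, say, $\sup_g|\int f_1g|/\|g\|_{p'}\to0$. Here $p=p_1$, and $g$ ranges over complex Gaussians.

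Among all sequences $h$ in $L^p$ with $\|\hat h-\hat f_1\|_{p'}\to0$, choose one that minimizes $\lim\|h\|_p$. A diagonal argument shows that this is possible. Since $\|\hat g\|_p\approx\|g\|_{p'}$ for complex Gaussians, the correlations of $h$ with them also tend to zero. By \eqref{FBL} and the Hausdorff--Young inequality, replacing $f_1$ by $h$ changes the integral by $o(1)$. Hence $0<\lim\|h\|_p\le1$, and Theorem~\ref{main} gives $\gamma_1(h)\gtrsim1$.

An affine change of variables, normalized in $L^p$, preserves the $L^{p'}$ norm of the Fourier transform. So we may assume that $\|\min(|h|,g)\|_p\gtrsim1$ for $g(x)=e^{-|x|^2}$. Then, for some constant $R$,
\begin{equation}\label{mass}
\int_{\{|x|\le R,\ |h|\le R\}}|h|^p\gtrsim1.
\end{equation}
Let $M_\nu\to\infty$ so slowly that $\lim_{M\to\infty}\lim_\nu\|h\one_{M<|h|\le M_\nu}\|_p=0$, and put $H=hg\one_{|h|\le M_\nu}$. Then
\[\|\hat H\|_\infty\le\|\widehat{hg}\|_\infty+M_\nu^{1-p}\|h\|_p^p\to0.\]
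For fixed $M$, split $H=H_1+H_2$ with $H_1=H\one_{|h|\le M}$, which is bounded in $L^2$. We have $|\hat H|\le\min(|\hat H_1|,\|\hat H\|_\infty)+|\hat H_2|$. Since $p'>2$, it follows that $\lim\|\hat H\|_{p'}\le\lim\|H_2\|_p$. Letting $M\to\infty$ gives $\|\hat H\|_{p'}\to0$.

Thus $h-H$ is a competitor for $h$. By \eqref{mass} its limiting norm is strictly smaller, a contradiction. The optimality of $\theta$ follows from Theorem~\ref{main} and Lemma~\ref{equiv}. \qed

\end{document}
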